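# The distribution of first hitting times of random walks on a single directed Erdős–Rényi network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present rigorous results for the distribution of first hitting times of random walks on a single instance of a directed Erdős–Rényi (ER) network of $N$ nodes. The known tail distribution, a product of an exponential factor and the Rayleigh factor $e^{-\ell^2/2N}$, is an average over networks. For mean degree $c>c_2\simeq1.25$ we show that a single network also has a tail of product form, for all $\ell=o(N/\ln N)$, but with different parameters. Its decay rate has Gaussian fluctuations of variance $\sigma^2/N$, and its Rayleigh factor is $e^{-(1+\sigma^2)\ell^2/2N}$, with $\sigma^2>0$ given explicitly. For every $c$ we find the path length at which the averaged formula ceases to describe a single network. As $c$ decreases, this length changes from $\sqrt N$ to a continuously varying power of $N$, and then, below $c_1\simeq1.12$, to a multiple of $\ln N$. The results extend to semi-ER networks with a general out-degree distribution of finite mean.

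## 1. Introduction

Random walks (RWs) on networks are a basic model of transport and search, and many of their properties are expressed by the time at which some event first occurs [1]. One such time is the first hitting time, $d$. It counts the steps completed before the walker returns to a visited node (retracing) or finds no outgoing edge (trapping). It has been studied on scale-free networks [2], undirected ER networks [3,4] and random regular graphs [5]. Viewed as a birthday problem for Markov chains, it is also the subject of order-of-magnitude bounds on given graphs [6–8].

For directed ER networks, Tishby, Biham and Katzav [9] obtained the tail distribution

$$
\bar P(d>\ell)=q^{\ell}\prod_{t=1}^{\ell}\Big(1-\frac{t}{N-1}\Big)\simeq q^\ell e^{-\ell^2/2N},\tag{1}
$$

where $q=1-e^{-c}$ is the probability that a node is not a dead end. They extended it to semi-ER networks, whose out-degree distribution is arbitrary and enters only through $q$. Equation (1) averages over both the walk and the network. A walker, however, moves on one network $G$, with its own tail $P_G(d>\ell)$. The two may differ, because the average can be dominated by rare networks.

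Related questions have been answered for other quantities. Bordenave, Caputo and Salez [10] analyzed mixing on a single directed network without dead ends. Massoulié, Stephan and Towsley [11] showed that the number of paths of given length in an undirected ER network concentrates up to length $\sqrt N$ for $c>1$, and up to $\ln N/\ln(1/c)$ for $c<1$. We borrow their approach of planting a path and computing a second moment. Log-normal fluctuations are known for counts of other large subgraphs [12,13]. The paths of an RW carry random weights, as directed polymers do [14]. We use the size-biasing and truncation methods developed for such weights [15,16], and anomalous fluctuation exponents are known for lattice polymers [17]. None of these works determines $P_G(d>\ell)$.

In this paper we calculate this tail. Under an explicit condition on the out-degrees, which for ER networks reads $c>c_2$, we prove that

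$$
\ln P_G(d>\ell)=\ell\ln\lambda_G-(1+\sigma^2)\frac{\ell^2}{2N}+o\Big(1+\frac{\ell^2}{N}\Big),
\qquad
\sigma^2=\frac{q(1-q)}{q^2-\sum_{k\ge1}p(k)/k},\tag{2}
$$

uniformly for $\ell=o(N/\ln N)$. Here $p(k)$ is the out-degree distribution and $\lambda_G$ is determined by short walks on $G$ (Theorem 1). We also find, with or without this condition, the scale up to which Eq. (1) holds on a single network (Theorem 2).

Sections 2 and 3 define the network and the walk. Section 4 treats pairs of paths, and Secs. 5 and 6 use it to obtain the two parameters of Eq. (2). Section 7 proves Eq. (2), and Sec. 8 locates the breakdown of Eq. (1). Section 9 applies the results to ER networks, and Sec. 10 discusses them. Three calculations are given in the appendices.

## 2. The directed semi-ER network

Fix a distribution $p(k)$ with finite mean $c$ and $q=1-p(0)>0$. Independently for each node $v$, draw $K_v$ from $p$ and connect $v$ to a uniformly random set of $k_v=\min(K_v,N-1)$ other nodes. We call these edges the *row* of $v$. With probability tending to one, all $K_v<N$.

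Let $P_*$ be the law $p(k)/q$ on $k\ge1$. For $K$ drawn from $P_*$, define

$$
\xi=-\ln(qK),\qquad \mu=E_*\xi,\qquad \tau^2={\rm Var}_*\,\xi,\qquad \varphi(\theta)=E_*e^{\theta\xi}.
$$

We exclude only the degenerate case $\tau=0$, $\mu\ge0$, in which all positive out-degrees are equal and $c\le1$. The function $\varphi$ is then strictly convex. The results are governed by

$$
\kappa=\sup\{\theta\ge0:\varphi(\theta)\le1\},\qquad m=\varphi(1)=\frac1{q^2}\sum_{k\ge1}\frac{p(k)}k,\qquad b=\frac1q-m .
$$

Note that $\kappa=0$ if and only if $\mu\ge0$, and $\kappa>1$ if and only if $m<1$. In the latter case

$$
1+\sigma^2=\frac b{1-m}.\tag{3}
$$

The symbols $\mathbb P,\mathbb E,O_P,o_P$ refer to the random network as $N\to\infty$. We write $(N)_r=N(N-1)\cdots(N-r+1)$, and $C$ denotes constants independent of $N$.

## 3. The random walk model

The walker starts at a uniformly chosen node among the $N_+$ nodes with $k_v\ge1$, and follows a uniformly chosen outgoing edge at each step. As in [9], the terminating step is not counted. Thus $d>\ell$ means that the first $n=\ell+1$ steps are made without retracing.

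A *path* is any sequence $\gamma=(v_0,\dots,v_n)$ of distinct nodes. Its weight is

$$
w(\gamma)=\prod_{i<n}A(v_i,v_{i+1}),
$$

where $A(v,u)=1/(qk_v)$ if the edge $v\to u$ exists, and $A(v,u)=0$ otherwise. Let $X_n$ be the total weight of paths of $n$ steps, and let $R_n=X_n/\mathbb EX_n$. Rows are independent and $\mathbb EA(v,u)=1/(N-1)$, so $\mathbb EX_n=(N)_{n+1}/(N-1)^n$. Therefore

$$
P_G(d>\ell)=\frac{q^{\ell+1}X_{\ell+1}}{N_+}=\bar P(d>\ell)\,\frac{R_{\ell+1}}{R_1},\tag{4}
$$

where $\bar P$ is the product in Eq. (1) and $R_1=N_+/(qN)=1+O_P(N^{-1/2})$.

We also use the *planted* law $\mathbb P^\gamma$, whose density with respect to $\mathbb P$ is $(N-1)^nw(\gamma)$. Under it the rows remain independent. For $i<n$, the row of $v_i$ contains $v_{i+1}$, and $K_{v_i}$ has law $P_*$. The average of $\mathbb P^\gamma$ over all $\gamma$ has density $R_n$.

## 4. Overlaps between pairs of paths

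For $u\neq u'$, averaging over one row gives

$$
\mathbb EA(v,u)^2=\frac{m_N}{N-1},\qquad \mathbb EA(v,u)A(v,u')=\frac{b_N}{(N-1)^2}.
$$

Here $m_N=E_*[1/(q\min(K,N-1))]=m+O(N^{-2})$ and $b_N=\frac{N-1}{N-2}(1/q-m_N)\le2/q$.

Consider two paths of $n$ and $n'$ steps. Their common nodes form $j$ maximal common segments, some of which may be single nodes. Let $e$ be the number of common edges, and $j'\le j$ the number of segments after which both paths continue. Then

$$
\mathbb E\,w(\gamma)w(\gamma')=(N-1)^{e-n-n'}m_N^e\,b_N^{j'}.\tag{5}
$$

A *pattern* specifies the lengths of the segments and their positions in both paths. It is realized by $(N)_W$ pairs, where $W=n+n'+2-e-j$. Its expected total weight is therefore

$$
(N)_W(N-1)^{2-j-W}m_N^e\,b_N^{j'}\le N^2\Big(\frac4{qN}\Big)^jm_N^e.\tag{6}
$$

For given segment lengths, listed along $\gamma$, there are at most $[(n+1)(n'+1)]^j/j!$ patterns.

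In Secs. 5–7 we assume $m<1$, so the sums over segment lengths converge geometrically. Relative to $N^2$, a segment with free position then costs a factor $Cnn'/N$, and a segment pinned at ends of both paths costs $C/N$. For lengths bounded by a power of $\ln N$, the expected total weights satisfy the following bounds.

- **(a)** Intersecting pairs have weight $O(Nnn')$. If the first path must be met within a specified stretch of $h$ steps, the weight is $O(Nhn')$.
- **(b)** Pairs in which one path starts where the other ends, and which have a further intersection, have weight $O(nn')$.
- **(c)** Pairs with a common first node, or a common last node, have weight $O(N)$.

Markov's inequality converts these into $O_P$ bounds.

## 5. The decay rate of a single network

Let $n,n'\le(\ln N)^5$. In $\mathbb EX_nX_{n'}$, the disjoint pairs contribute

$$
\mathbb EX_n\,\mathbb EX_{n'}-(1+o(1))N(n+1)(n'+1).
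$$

By Eq. (6), the patterns with $j=1$ contribute $Nnn'[\,b/(1-m)+O(1/n+1/n')+o(1)]$, and those with $j\ge2$ contribute $o(N)$. Define

$$
U_n=\frac{X_n-\mathbb EX_n}{n\sqrt N}.
$$

Using Eq. (3), we obtain

$$
\mathbb EU_nU_{n'}=\sigma^2+O(1/n+1/n')+o(1).\tag{7}
$$

For fixed $n$, the variance of $U_n$ converges, and Appendix A shows that its higher cumulants vanish. Thus $U_n$ is asymptotically Gaussian. Equation (7) also gives $\mathbb E(U_n-U_{n'})^2=O(1/n+1/n')+o(1)$. Letting the fixed length grow after $N$, we conclude that for lengths tending to infinity all the $U_n$ agree up to $o_P(1)$, and converge in law to $\mathcal N(0,\sigma^2)$.

We define the decay factor of the network by

$$
\lambda_G=P_G(d>L_0)^{1/L_0},\qquad L_0=\lceil\ln N\rceil,
$$

and set $U=\sqrt N\ln(\lambda_G/q)$. By Eq. (4), $U=U_{L_0+1}+o_P(1)$. Hence $U$ converges in law to $\mathcal N(0,\sigma^2)$, and

$$
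\frac{X_n}N=1+\frac n{\sqrt N}\,[U+o_P(1)]\qquad\text{for } n\to\infty,\ n\le(\ln N)^5.\tag{8}
$$

## 6. The intersection probability of two paths

Consider paths of $M$ steps, where $M\to\infty$ and $M\le(\ln N)^2+1$. Let $I(\gamma)$ be the total weight of those which meet $\gamma$. Let $I_0(\gamma)$ be the part due to paths which meet $\gamma$ in a single segment of at most $a_0$ edges, with $a_0$ fixed. Equation (6) gives

$$
\mathbb E^\gamma I_0=(1+o(1))M^2b\sum_{a\le a_0}m^a,\qquad
\mathbb E^\gamma(I-I_0)\le M^2[Cm^{a_0}+o(1)].
$$

Appendix B shows that ${\rm Var}^\gamma I_0=O(M^3)$. Letting $a_0\to\infty$ after $N$, and using the density of $\mathbb P^\gamma$, we find

$$
\mathbb E\sum_\gamma w(\gamma)\,\big|I(\gamma)-(1+\sigma^2)M^2\big|=o(NM^2).
$$

Call $\gamma$ *regular* if $I(\gamma)\le2(1+\sigma^2)M^2$. For an irregular path, $I(\gamma)$ is at most twice the absolute value above. Since $X_M/N\to1$, it follows that

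$$
\sum_{\gamma\cap\gamma'\neq\emptyset}w(\gamma)w(\gamma')=(1+\sigma^2+o_P(1))NM^2,\tag{9}
$$

and that Eq. (9) remains true when both paths are required to be regular. Two surviving walks on the same network thus intersect $1+\sigma^2$ times as often as two uniformly random paths.

## 7. The distribution of first hitting times

We now cut a long path into nearly independent blocks and solve the birthday problem for the blocks. Fix a sequence $\ell_{\max}=o(N/\ln N)$. Let $h=\lceil C_1\ln N\rceil$, with $C_1$ large enough that $m_N^h\le N^{-2}$. Choose $M\le(\ln N)^2$ such that

$$
M/h\to\infty,\qquad M\ell_{\max}/N\to0 .
$$

For $n+1<(M+1)(M+2)$, Eq. (7) gives $\mathbb E|X_n/N-1|\le Cn/\sqrt N$. The sum of these bounds tends to zero, so Eq. (2) holds uniformly in this range.

Every larger $n+1$ is a sum of terms $M+1$ and $M+2$, so we need only blocks of $M$ or $M+1$ steps. The estimates below hold for both lengths and for mixed pairs. We write them for $n+1=J(M+1)$. All error terms involve only short paths, and are therefore uniform in $n\le\ell_{\max}+1$.

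### 7.1. Blocks and connectors

A *body* $\beta$ is a path of $M-2h$ steps. A *block* is a concatenation $f^-\beta f^+$, where the flanks $f^\pm$ have $h$ steps and both $f^-\beta$ and $\beta f^+$ are paths. The block is *proper* if it is itself a path.

Let $g^\pm(\beta)$ be the total weight of the admissible flanks $f^\pm$. The total weight of all blocks is

$$
Y=\sum_\beta g^-(\beta)w(\beta)g^+(\beta)=X_M+O_P(M^2),\tag{10}
$$

where the last step follows from (b), on cutting an improper block at a node of its body. A *random block* is drawn with probability equal to its weight divided by $Y$.

A *connector* between bodies $\beta,\beta'$ is a path $\zeta$ of $2h+1$ steps such that $\beta\zeta\beta'$ is a path. Let $T(\beta,\beta')$ be the total weight of the connectors. Define $T_1$ by the same sum, with the middle factor $A$ of each connector replaced by $A-1/(N-1)$. The difference $T-T_1$ is a sum over pairs of admissible flanks, so

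$$
T\le T_0+|T_1|,\qquad T_0(\beta,\beta')=\frac{g^+(\beta)g^-(\beta')}{N-1}.\tag{11}
$$

We use the norms

$$
\|g\|^2=\sum_\beta w(\beta)g(\beta)^2,\qquad \|T_1\|^2=\sum_{\beta,\beta'}w(\beta)w(\beta')T_1(\beta,\beta')^2 .
$$

Flanks and bodies use different rows, so (c) gives $\mathbb E\|g^\pm\|^2=O(N)$. Appendix C gives $\mathbb E\|T_1\|^2=O(h^2/N)$. Hence

$$
\epsilon:=\frac{(N-1)\|g^-\|\,\|T_1\|\,\|g^+\|}{Y^2}=O_P\Big(\frac h{\sqrt N}\Big)=o_P\Big(\frac M{\sqrt N}\Big).\tag{12}
$$

In the next two subsections the network is fixed, and probabilities refer to the random blocks and connectors.

### 7.2. The lower bound

Draw independent random blocks $\Gamma_1,\dots,\Gamma_J$. At each junction $i<J$, independently choose a connector $\zeta_i$ between $\beta_i$ and $\beta_{i+1}$, with probability $w(\zeta_i)/\max(T,T_0)$. With the remaining probability choose none. The junction *succeeds* if a connector is chosen and

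$$
\Theta_i=f_i^-\beta_i\zeta_i\beta_{i+1}f^+_{i+1}
$$

is a path. A given path $\Theta$ of $2M+1$ steps arises with probability

$$
\frac{(N-1)\,w(\Theta)}{Y^2}\,\frac{T_0}{\max(T,T_0)}.\tag{13}
$$

By Eq. (11), the last factor is at least $1-|T_1|/T$. Summing over $\Theta$ and applying the Cauchy–Schwarz inequality, the success probability is at least

$$
\frac{(N-1)X_{2M+1}}{Y^2}-\epsilon=1-o_P(M/\sqrt N),
$$

where we used Eqs. (8), (10) and (12).

We must avoid four types of bad events.

1. A block is improper or a junction fails. Each such event has probability $o_P(M/\sqrt N)$.
2. Two proper blocks intersect. By Eq. (9), each has probability $(1+\sigma^2+o_P(1))M^2/N$.
3. A successful connector $\zeta_i$ meets a proper block $\Gamma_j$ with $j\ne i,i+1$, or a successful connector $\zeta_j$ with $|i-j|\ge2$. The two objects are independent, so Eq. (13) and (a) give probability $O_P(hM/N)$.
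4. Two consecutive successful connectors intersect. A given sequence $f_i^-\beta_i\zeta_i\beta_{i+1}\zeta_{i+1}\beta_{i+2}f_{i+2}^+$ has probability at most $(N-1)^2/Y^3$ times its weight. Cutting it at a node of $\beta_{i+1}$, (b) gives probability $O_P(M^2/N)$.

The Lovász local lemma [18] applies to events determined by independent variables, two events being neighbors if they share a variable. Suppose that the probabilities of each event and its neighbors sum to at most $\delta\le1/8$. Then none of the events occurs with probability at least $\exp[-(1+O(\delta))\Sigma]$, where $\Sigma$ is the sum of all their probabilities.

In our case $\delta=O_P(JM^2/N)+o_P(M/\sqrt N)\to0$. Since $JM\simeq n$ and $h=o(M)$,

$$
\Sigma=(1+\sigma^2)\frac{n^2}{2N}+o_P\Big(1+\frac{n^2}N\Big).
$$

If no bad event occurs, then $f_1^-\beta_1\zeta_1\beta_2\cdots\beta_Jf_J^+$ is a path of $n$ steps. A given path $\gamma$ is produced with probability at most $(N-1)^{J-1}w(\gamma)/Y^J$, because summing over the discarded flanks cancels the factors $g^\pm$ in $T_0$. Therefore

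$$
X_n\ge\frac{Y^J}{(N-1)^{J-1}}\exp\Big[-(1+\sigma^2)\frac{n^2}{2N}-o_P\Big(1+\frac{n^2}N\Big)\Big].\tag{14}
$$

### 7.3. The upper bound

Say that two blocks *conflict* if both are proper and regular and their bodies intersect. By Eq. (9), and by (a) applied to the flanks, two independent random blocks conflict with probability

$$
\pi=(1+\sigma^2+o_P(1))M^2/N .
$$

By regularity, any given block conflicts with a random one with probability at most $\pi_{\max}=2(1+\sigma^2)M^2/Y$.

Suen's inequality [19] bounds the probability that none of a family of events occurs by $\exp(-\Sigma+\Delta e^{2\delta})$. Here $\Sigma$ and $\delta$ are as above, and $\Delta$ is the sum of the joint probabilities of neighboring pairs. For conflicts among $t\le J$ blocks,

$$
\Sigma=\tbinom t2\pi,\qquad\Delta\le t\pi_{\max}\Sigma,\qquad\delta\le2t\pi .
$$

Since $J\pi_{\max}\to0$, the bodies of $t$ random blocks are pairwise disjoint with probability at most $\exp[-\binom t2\pi']$, where $\pi'=(1-o_P(1))\pi$.

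Decomposing a path into bodies, connectors and two end flanks gives

$$
X_n\le\sum_{\text{disjoint }\beta_1,\dots,\beta_J}g^-(\beta_1)w(\beta_1)T(\beta_1,\beta_2)w(\beta_2)\cdots w(\beta_J)g^+(\beta_J).
$$

Insert Eq. (11) and expand. Let $D$ be the set of junctions at which $|T_1|$ is selected. For the bodies adjacent to these junctions we drop the disjointness condition. A maximal run of $t$ consecutive junctions in $D$ then contributes at most

$$
\|g^-\|\,\|T_1\|^t\,\|g^+\|\le\epsilon^t\,\frac{Y^{t+1}}{(N-1)^t},
$$

where we used $Y\le\|g^-\|\,\|g^+\|$. At least $J-2|D|$ other bodies remain. They are weighted as bodies of independent random blocks and must still be disjoint. Consequently

$$
X_n\le\frac{Y^J}{(N-1)^{J-1}}\sum_D\epsilon^{|D|}e^{-\pi'\left[\binom J2-2J|D|\right]}
\le\frac{Y^J}{(N-1)^{J-1}}\,e^{-\pi'\binom J2}\big(1+\epsilon e^{2J\pi'}\big)^J .
$$

Since $J\pi'\to0$ and $J\epsilon=o_P(n/\sqrt N)$, this matches Eq. (14).

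### 7.4. The tail distribution

Equations (8) and (10) give $J\ln(Y/N)=n[U+o_P(1)]/\sqrt N$. Inserting the two bounds in Eq. (4), we arrive at our main result.

**Theorem 1.** *Let $m<1$ and $\ell_{\max}=o(N/\ln N)$. Then $\sqrt N\ln(\lambda_G/q)$ converges in law to $\mathcal N(0,\sigma^2)$, and*

$$
\max_{0\le\ell\le\ell_{\max}}\ \frac{\big|\ln P_G(d>\ell)-\ell\ln\lambda_G+(1+\sigma^2)\ell^2/2N\big|}{1+\ell^2/N}\longrightarrow0\quad\text{in probability.}
$$

For $\ell=O(\sqrt N)$ this determines the tail up to a factor $1+o_P(1)$. At $\ell\simeq s\sqrt N$, the ratio $P_G/\bar P$ converges in law to $\exp(s\sigma Z-s^2\sigma^2/2)$, with $Z$ standard Gaussian. For $\sqrt N\ll\ell\ll N/\ln N$, the fluctuations of $\lambda_G$ are subleading and

$$
\ln P_G(d>\ell)=\ell\ln q-(1+\sigma^2+o_P(1))\frac{\ell^2}{2N}.
$$

## 8. The breakdown of self-averaging

We now let $q<1$ and allow any $\kappa$. By Eq. (4), Eq. (1) describes a single network exactly when $R_n\to1$ in probability.

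### 8.1. The number of dead ends

Conditioning on the set of dead ends, and writing $\hat q=N_+/N$, gives

$$
\mathbb E[R_n\mid\text{dead ends}]=\frac{(N_+)_n}{q^n(N)_n}\le\Big(\frac{\hat q}q\Big)^n\exp\Big[-\Big(\frac1{\hat q}-1\Big)\frac{n(n-1)}{2N}\Big].\tag{15}
$$

Since $\hat q=q+O_P(N^{-1/2})$, we have $R_n\to0$ whenever $n/\sqrt N\to\infty$. Together with Theorem 1, this settles the case $\kappa>1$.

### 8.2. Segments of large weight

For $\kappa\le1$ the breakdown occurs earlier. Let $S_a=\xi_1+\dots+\xi_a$ be a sum of independent copies of $\xi$. Let $Q_n(H)$ be the probability that $S_j-S_i\le H$ for all $0\le i\le j\le n$. Since $e^{\kappa S_a}$ is a martingale,

$$
P_*(\sup_aS_a>H)\le e^{-\kappa H},\qquad 1-Q_n(H)\le ne^{-\kappa H}.\tag{16}
$$

An *$H$-rise* is a path in $G$ whose accumulated weight exceeds $e^H$ for the first time at its last step. We consider only paths with all $K_v<N$. A given path of $a$ steps is present, with degrees in a given set $F$, with probability $(N-1)^{-a}E_*[e^{-S_a};F]$. Summing over paths and using Eq. (16) gives

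$$
\mathbb E[\text{number of $H$-rises}]\le Ne^{-(1+\kappa)H}.\tag{17}
$$

Let $R_n(H)$ be the part of $R_n$ due to paths with all $K_v<N$ and no segment of weight above $e^H$. Then $\mathbb ER_n(H)=Q_n(H)-o(1)$.

To bound its variance, note that disjoint paths have independent weights. For intersecting pairs, we keep the restriction only on the common segments. In Eq. (6) this replaces $m_N^a$, for a segment of $a$ edges, by $E_*[e^{S_a};S_a\le H]$. Hence, for $n\le\sqrt N$,

$$
{\rm Var}\,R_n(H)\le C\big(e^{Cn^2V/N}-1\big),\qquad V=\sum_{a=0}^nE_*[e^{S_a};S_a\le H].\tag{18}
$$

### 8.3. The case $0<\kappa\le1$

Let $P_\kappa$ be the law with density $e^{\kappa\xi}$ relative to $P_*$. Because $E_\kappa e^{-\kappa\xi/2}=\varphi(\kappa/2)<1$, the walk $S_a$ drifts to $+\infty$ under $P_\kappa$. Its expected number of visits to $(-\infty,0]$, or to any unit interval, is bounded by a constant. Therefore

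$$
V\le\sum_aE_\kappa[e^{(1-\kappa)S_a};S_a\le H]\le\begin{cases}Ce^{(1-\kappa)H},&\kappa<1,\\ C(1+H),&\kappa=1.\end{cases}
$$

Take $H=(\ln N)/(1+\kappa)$. Set $\ell^*=N^{\kappa/(1+\kappa)}$ for $\kappa<1$, and $\ell^*=\sqrt{N/\ln N}$ for $\kappa=1$. If $n/\ell^*\to0$, then Eqs. (16) and (18) give $R_n(H)\to1$. The nonnegative difference $R_n-R_n(H)$ has vanishing mean, so $R_n\to1$.

For the converse, first let $\kappa<1$ and $s=n/\ell^*\to\infty$. Fix $\eta>0$ and take $e^H=BN/n$, with $B$ a large constant. By Eq. (17), with probability at least $1-\eta-o(1)$, all $K_v<N$ and the number of $H$-rises is at most

$$
J_0=B^{-1-\kappa}s^{1+\kappa}/\eta .
$$

On this event, only paths with at most $J_0$ edge-disjoint segments of weight above $e^H$ contribute to $R_n$. Their expected contribution is at most the $P_*$-probability that $S$ has at most $J_0$ disjoint stretches with increase above $H$ in $n$ steps.

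Split $S$ into independent excursions at its weak descending ladder times. Their lengths have exponential tails, since $P_*(S_a>0)\le\varphi(\kappa/2)^a$. Thus at least $c'n$ of them are completed in $n$ steps, except with probability $e^{-c''n}$, for some $c',c''>0$.

Under $P_\kappa$ the walk stays positive forever with positive probability, and its overshoot is at most $\ln(1/q)$. Changing the measure back, each excursion exceeds height $H$ with probability at least $e^{-\kappa H}/C$. The number of such excursions among the first $\lfloor c'n\rfloor$ is binomial, with mean at least $B^{-\kappa}s^{1+\kappa}/C$. For large $B$ this mean exceeds $2J_0$. The Chernoff bound, the inequality $s^{1+\kappa}\le n$ and Markov's inequality now give

$$
R_n\le\exp(-\delta_\eta\,n^{1+\kappa}/N^\kappa)\tag{19}
$$

with probability at least $1-\eta-o(1)$, for some $\delta_\eta>0$.

Next let $\kappa=1$, so that $m=1$ and $b>0$, and let $n/\ell^*\to\infty$. By Eq. (15) we may assume $n\le N^{2/3}$. Take $L=\lfloor\varepsilon\ln N\rfloor$, and plant a path $\gamma$ of $n$ steps. Keeping only the patterns with $j\le1$ gives

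$$
\mathbb E^\gamma X_L-\mathbb EX_L\ge-CnL+(1-o(1))\,b\sum_{a<L}(n-a)(L-a)\ge bnL^2/3 .
$$

Equation (6) gives ${\rm Var}\,X_L=O(NL^3)$. For small $\varepsilon$, Appendix A gives the same bound under $\mathbb P^\gamma$. The shift of the mean divided by the standard deviation is thus at least of order $n\sqrt{L/N}\to\infty$.

By Chebyshev's inequality, the event $\mathcal A=\{X_L\le\mathbb EX_L+bnL^2/6\}$ satisfies $\mathbb P(\mathcal A)\to1$ and $\mathbb E[R_n;\mathcal A]=\mathbb P^\gamma(\mathcal A)\to0$. Hence $R_n\to0$.

### 8.4. The case $\kappa=0$

Let $H_\pm=\ln N\pm(\ln N)^{1/4}$. By Eq. (17), $R_n=R_n(H_+)$ with probability tending to one. For $n\le(\ln N)^3$, Eq. (18) with $V\le(n+1)e^{H_-}$ gives ${\rm Var}\,R_n(H_-)\to0$. Moreover, $R_n(H_+)-R_n(H_-)$ is nonnegative, with mean $Q_n(H_+)-Q_n(H_-)+o(1)$. Thus, if $Q_n(H_+)$ and $Q_n(H_-)$ have a common limit, $R_n$ converges to it in probability. For larger $n$ it suffices that $Q_n(H_+)\to0$.

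If $\mu>0$, the largest increase of $S$ in $n$ steps equals $S_n$ plus a tight remainder, and the central limit theorem applies. If $\mu=0$, Donsker's theorem applies. By Lévy's identity, the largest increase of a standard Brownian motion $\mathcal B$ has the law of $\max|\mathcal B|$. Since $Q_n$ decreases with $n$, these limits also cover the lengths outside the crossover windows.

Collecting the cases gives the following result.

**Theorem 2.** *Let $q<1$, $\ell\le N-2$ and $\rho_\ell=P_G(d>\ell)/\bar P(d>\ell)$. In probability, $\rho_\ell\to1$ if $\ell/\ell^*\to0$, and $\rho_\ell\to0$ if $\ell/\ell^*\to\infty$, where*

| Regime | $\ell^*$ |
|---|---|
| $\kappa>1$ | $\sqrt N$ |
| $\kappa=1$ | $\sqrt{N/\ln N}$ |
| $0<\kappa<1$ | $N^{\kappa/(1+\kappa)}$ |
| $\mu=0$ | $(\ln N)^2$ |
| $\mu>0$ | $(\ln N)/\mu$ |

*For $0<\kappa<1$ and $\ell/\ell^*\to\infty$, the bound (19) holds. For $\kappa=0$ the crossover is deterministic:*

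$$
\rho_\ell\to\begin{cases}\Pr\big(\max_{u\le t}|\mathcal B_u|\le1/\tau\big),&\mu=0,\quad\ell=\lfloor t(\ln N)^2\rfloor,\\[2pt] \Phi(-t\mu^{3/2}/\tau),&\mu>0,\quad\ell=\lfloor(\ln N)/\mu+t\sqrt{\ln N}\rfloor,\end{cases}
$$

*where $\Phi$ is the standard Gaussian distribution function.*

## 9. The distribution of first hitting times on directed ER networks

A directed ER network with edge probability $c/(N-1)$ is a semi-ER network with binomial out-degrees. For $k\le N^{1/4}$, the ratio of the binomial and Poisson probabilities is $1+O((k^2+1)/N)$, and both tails beyond $N^{1/4}$ are smaller than any power of $N$. The squared Hellinger distance is therefore $O(N^{-2})$ per node, and $O(1/N)$ for the whole network. The two ensembles thus agree asymptotically in total variation. Theorems 1 and 2 hold for directed ER networks, with Poisson $p(k)$ and $q=1-e^{-c}$.

As $c$ increases, $q$ increases and $P_*$ increases stochastically. Hence $\mu$ and $\varphi(\theta)$, for $\theta>0$, are strictly decreasing in $c$. The conditions $\mu=0$ and $m=1$ read

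$$
\sum_{k\ge1}p(k)\ln k=-q\ln q,\qquad\qquad\sum_{k\ge1}\frac{p(k)}k=q^2 .
$$

Each has a unique solution, and summing the series gives $c_1\simeq1.12$ and $c_2\simeq1.25$, respectively.

For $c<c_1$, which includes part of the percolating phase, Eq. (1) fails at logarithmic lengths. Between $c_1$ and $c_2$, the exponent of $\ell^*$ increases continuously from $0$ to $1/2$. For $c>c_2$, Eq. (2) applies. The Rayleigh coefficient $1+\sigma^2$ diverges as $c\downarrow c_2$. It is about $1.47$ at $c=2$ and $1.10$ at $c=3$, and tends to $1$ as $c\to\infty$.

## 10. Summary and discussion

We obtained the tail distribution of first hitting times on a single directed ER or semi-ER network, and the precise range in which the averaged formula of [9] describes it.

When dead ends are present, lengths of order $\sqrt N$ lie far in the tail. They are nevertheless the shortest lengths at which the Rayleigh factor differs from one, and there the averaged formula already fails. For $m<1$ the reason is that surviving walks prefer the same nodes, and so retrace more often by the factor $1+\sigma^2$. Averaging $\lambda_G^\ell$ over the limiting Gaussian law of $\ln\lambda_G$ produces a factor $e^{\sigma^2\ell^2/2N}$, which exactly hides this enhancement.

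The averaged tail depends on the out-degrees only through $q$, whereas the single-network tail also depends on $\sum_{k\ge1}p(k)/k$. Without dead ends $\sigma=0$, and Theorem 1 confirms the Rayleigh law on individual networks.

Several questions remain open. For $0<\kappa\le1$ we have not determined the limit law at $\ell\asymp\ell^*$, and for $\kappa<1$ we have no lower bound matching Eq. (19). Theorem 1 does not reach lengths of order $N/\ln N$. Networks with non-Poisson in-degrees are not covered.

## Appendix A: Cumulants of $X_L$

Fix $r\ge2$, let $1\le L\le\ln N$, and plant a path $\gamma$ of $n$ steps. We show that the $r$th cumulant of $X_L$ is at most $C_r^LN$ in absolute value under $\mathbb P$, and changes by at most $C_r^L(n+1)$ under $\mathbb P^\gamma$.

Consider $t$ factors $A(v,\cdot)$ from one row, involving $t'$ distinct non-planted edges. Given $k_v=k$, these edges are present with probability at most $k^{t'}/(N-2)_{t'}$. For bounded $t'$ and large $N$, this gives under either law

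$$
\mathbb E\prod A(v,\cdot)\le q^{-t}(2/N)^{t'}.\tag{20}
$$

The cumulant is a sum of joint cumulants of $w(\gamma_1),\dots,w(\gamma_r)$. By independence of rows, only tuples with connected union contribute. By Eq. (20), each contributes at most $C_r^L(2/N)^{e'}$, where $e'$ counts the non-planted edges of the union.

Order the paths so that each meets an earlier one. Choose a root on the first path, and an attachment point for each later path, the latter in at most $r(L+1)^2$ ways. Grow each path from this point, one edge at a time. A step either follows an existing or planted edge, in at most $r+1$ ways, or adds a new edge, in at most $N$ ways and at cost $2/N$. The total is at most $C_r^L$ times the number of choices for the root node, which is $N$.

Tuples that avoid $\gamma$ have the same cumulant under both laws. Tuples that meet $\gamma$ can be rooted at one of its $n+1$ nodes. This proves both claims.

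## Appendix B: The variance of $I_0$

Disjoint paths have independent weights under $\mathbb P^\gamma$. Thus ${\rm Var}^\gamma I_0$ is at most the sum of $\mathbb E^\gamma w(\gamma')w(\gamma'')$ over intersecting pairs counted in $I_0$. Let

$$
\omega(\gamma',\gamma'')=(N-1)^{e-2M}m_N^e(2/q)^j
$$

be the bound supplied by Eq. (5). Planting changes at most $2a_0+2$ of the relevant rows. Applying Eq. (20) to these rows gives $\mathbb E^\gamma w(\gamma')w(\gamma'')\le CN^{e_\gamma}\omega$, where $e_\gamma$ counts the edges of $\gamma$ in $\gamma'\cup\gamma''$.

The variance does not depend on $\gamma$, so we average over a uniformly random $\gamma$, holding $\gamma',\gamma''$ fixed. There are two cases for the segments in which $\gamma$ meets them.

- If the segments are disjoint, there are $O(M^2)$ choices for them. Each is contained in $\gamma$ with probability $O(M^2N^{-e_\gamma-2})$.
- Otherwise they form one segment of $\gamma$, of bounded length, containing a common node of $\gamma'$ and $\gamma''$. There are $O(e+j)$ choices, each with probability $O(MN^{-e_\gamma-1})$.

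The counting of Sec. 4 gives $\sum(e+j)\,\omega=O(NM^2)$ over intersecting pairs. Therefore

$$
{\rm Var}^\gamma I_0\le CNM^2\Big(\frac{M^4}{N^2}+\frac MN\Big)=O(M^3).
$$

## Appendix C: The norm of $T_1$

The two bodies and their connectors use disjoint sets of rows, and the expected total weight of pairs of disjoint bodies is at most $N^2$. By symmetry among the $N(N-1)$ choices of endpoints, $\mathbb E\|T_1\|^2$ is at most twice the sum of the absolute expectations over pairs of centered connectors with common first and last nodes.

Centering replaces $m_N$ by $m_N-1/(N-1)$, or $b_N$ by $b_N-1$, in the rows concerned. The bound (6) therefore remains valid. In addition, the expectation vanishes unless the node whose row is centered belongs to both connectors. There are three cases.

- For $j=1$ the connectors coincide, and the contribution is $O(Nm_N^{2h})$.
- For $j=2$ both segments are pinned. One of them must reach the centered row, and so has at least $h$ edges. The contribution is $O(hm_N^h)$.
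- For $j\ge3$ two segments are pinned and at least one is free. The contribution is $O(h^2/N)$.

Since $m_N^h\le N^{-2}$, we obtain $\mathbb E\|T_1\|^2=O(h^2/N)$.
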